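\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the vanishing discount limit]{A short proof of the vanishing discount limit for semilinear Hamilton--Jacobi equations with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of J.~Zhang: for $H$ strictly convex in the momentum and increasing in the last variable, the solutions of
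\[
H(x,Du,\lb u)=\alpha(x)\Delta u,\qquad \alpha\geq 0,\quad x\in\T^n,
\]
converge as $\lb\to0_+$ to a critical solution singled out by stochastic Mather measures. The proof rests on one pointwise inequality between classical solutions of regularized equations. Evaluated at a maximum point, it gives the convergence without any measures. Integrated, it gives the formula for the limit. No commutation lemma and no vanishing viscosity rate are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^n=\R^n/2\pi\Z^n$ and let $\alpha\in C^2(\T^n)$ be nonnegative. We consider a Hamiltonian $H=H(x,p,u)$ of class $C^2$ on $T^*\T^n\times\R$ with the following properties.
\begin{itemize}
\item[(H1)] $H$ is strictly convex in $p$.
\item[(H2)] $H(x,p,0)\geq K_m|p|^m-M_m$ for some $m>1$ and $K_m,M_m>0$.
\item[(H3)] $\rho_*\leq\partial_uH\leq\rho^*$ for some constants $0<\rho_*\leq\rho^*$.
\item[(H4)] For each $R>0$ there are $\kappa(R),\varsigma(R)>0$ such that, whenever $|u|\leq R$,
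\[
|H(x,p,u)-H(y,p,u)|\leq\kappa(R)\big(H(x,p,0)+\varsigma(R)\big)|x-y|.
\]
\end{itemize}
Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense. We subtract the ergodic constant from $H$, so that the critical equation
\begin{equation}\label{HJ0}\tag{HJ$^0$}
H(x,Du,0)=\alpha(x)\Delta u,\qquad x\in\T^n,
\end{equation}
has a solution. In general it has many, even modulo constants. In contrast, for $\lb\in(0,1]$ the equation
\begin{equation}\label{HJ}\tag{HJ$^\lb$}
H(x,Du,\lb u)=\alpha(x)\Delta u,\qquad x\in\T^n,
\end{equation}
has exactly one solution $u_\lb$. The Lagrangian is $L(x,v,u)=\max_p\{v\cdot p-H(x,p,u)\}$, and $\cM'$ denotes the set of stochastic Mather measures produced by the adjoint equation (Definition \ref{def:M'}).

\begin{thm}[Zhang \cite{Zh}]\label{thm:1}
Assume {\rm(H1)--(H4)}. As $\lb\to0_+$, the functions $u_\lb$ converge uniformly to a solution $u_0$ of \eqref{HJ0}, and
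\[
u_0(x)=\sup_{\om\in\cS'}\om(x),\qquad x\in\T^n,
\]
where $\cS'$ consists of the solutions $\om$ of \eqref{HJ0} such that
\[
\int_{T\T^n}\partial_uL(x,v,0)\,\om(x)\,d\mu\geq0\qquad\text{for all }\mu\in\cM'.
\]
\end{thm}

The statement in \cite{Zh} has a fifth assumption (H5), on the continuity of $H$ in $p$. We will not need it.

\subsection{Background and strategy}

The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. Convergence of the whole family was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} for first order convex equations. Mitake and Tran \cite{MT} treated degenerate diffusions by the adjoint method of Evans \cite{E}, and Ishii, Mitake and Tran \cite{IMT} treated fully nonlinear equations by duality. Nonlinear dependence on $u$ was studied in \cite{WYZ,CFZZ} for $\alpha\equiv0$ and in \cite{Zh} for general $\alpha$. Recently Chen and Zhu \cite{CZ} allowed matrix diffusions, for Hamiltonians in which $p$ and $u$ are separated. Ni and Zavidovique \cite{NZ} found a short proof in the first order case, based on calibrated curves.

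In all these convergence proofs, Mather measures are what shows that the limit is unique. The proofs by the adjoint method must also turn viscosity solutions into smooth approximate subsolutions. This is done by a commutation lemma in \cite{MT,Zh}, and by Lasry--Lions regularization and mollification in \cite{CZ}. The proof in \cite{Zh} further needs a Lipschitz estimate obtained by doubling variables, and an $O(\eta/\lb)$ error bound when $\alpha$ is replaced by $\alpha+\eta^2$.

We avoid these steps by comparing only classical solutions that have \emph{the same} viscosity $\alpha+\eta^2$. Fenchel's inequality relates any two of them (Lemma \ref{lem:key}), and we use this relation in two ways.

First, we compare three discount factors. To see the idea, consider formally $\lb u+F[u]=0$ with $F$ convex and invariant under adding constants. If $\lb=(1-t)\lb_1+t\lb_2$, then $w=(1-t)u_{\lb_1}+tu_{\lb_2}$ satisfies $\lb w+F[w]\leq\lb\max|u_{\lb_1}-u_{\lb_2}|$. So if $u_{\lb_1}$ and $u_{\lb_2}$ are both close to some function, every $u_\lb$ in between lies almost above that function. Thus each accumulation point lies above every other one, and there is only one. For linear $F$ this is a use of the resolvent identity, as in Abelian ergodic theorems \cite[Chapter VIII]{Y}. We have not found the argument in the literature on the vanishing discount problem.

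Second, we identify the limit by an upper and a lower estimate. This scheme and the measures are those of \cite{DFIZ,MT,Zh}. What changes is that the test functions solve regularized equations, so no commutator appears. Two regularized problems with equal viscosity were compared in \cite{CGMT} in the study of large time behavior. Our approximation of a critical solution in Lemma \ref{lem:low} is a stationary analogue of the one in \cite{MT2}. The gradient bound is the classical Bernstein computation, cf.\ \cite{CGMT}.

\subsection{Organization of the article}
Section \ref{s2} contains the gradient bound and the definition of $\cM'$. Theorem \ref{thm:1} is proved in Section \ref{s3}. Appendix \ref{a1} states the textbook results that we use, and derives from them the routine comparison and existence statements.

\section{Regularized solutions and stochastic Mather measures}\label{s2}

We write $\|\cdot\|$ for the supremum norm and $\alpha_\eta=\alpha+\eta^2$. For $f\in C^2(\T^n)$, $\lb\in(0,1]$ and $\eta\in[0,1]$, consider
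\begin{equation}\label{eq:f}
H(x,Du,\lb u-f(x))=\alpha_\eta(x)\Delta u,\qquad x\in\T^n.
\end{equation}

\begin{prop}[Bernstein's method]\label{prop:bern}
For $\eta>0$, equation \eqref{eq:f} has a unique solution $u^\eta$. It is of class $C^3$, and
\begin{equation}\label{eq:apriori}
\lb\|u^\eta\|+\|Du^\eta\|\leq C,
\end{equation}
where $C$ depends only on $H$, $\alpha$ and a bound for $\|f\|_{C^1}$. As $\eta\to0$, $u^\eta$ converges uniformly to the unique solution of \eqref{eq:f} with $\eta=0$. This limit lies above every subsolution and below every supersolution of that equation.
\end{prop}

\begin{proof}
Let $\eta>0$ and let $u$ be a $C^3$ solution. The equation at the extremal points of $u$, together with (H3), gives $\lb\|u\|\leq\|f\|+\|H(\cdot,0,0)\|/\rho_*$. Put
\[
h=H(x,Du,\lb u-f)=\alpha_\eta\Delta u .
\]
By (H2)--(H4) we have $h\geq K_m|Du|^m-C$ and $|\partial_xH|\leq C(1+|h|)$ along $u$.

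At a maximum point of $|Du|^2$ we have $D^2u\,Du=0$ and $Du\cdot D\Delta u\leq-|D^2u|^2\leq-(\Delta u)^2/n$. Differentiating \eqref{eq:f} in the direction $Du$ and discarding the term $\lb\,\partial_uH|Du|^2\geq0$, we find at this point
\[
\frac{\alpha_\eta}{n}(\Delta u)^2\leq\big(|D\alpha|\,|\Delta u|+|\partial_xH|+\rho^*|Df|\big)|Du|.
\]
Multiplication by $\alpha_\eta$ gives $h^2\leq C(1+|h|)|Du|$. Hence $K_m|Du|^m-C\leq h\leq 1+C|Du|$, and \eqref{eq:apriori} follows because $m>1$.

Given this a priori bound, a $C^3$ solution exists by the continuity method (Lemma \ref{lem:exist}). For fixed $\lb$ the family $\{u^\eta\}$ is precompact in $C(\T^n)$. By stability, its accumulation points as $\eta\to0$ are Lipschitz solutions of \eqref{eq:f} with $\eta=0$. The remaining assertions follow from the comparison principle (Lemma \ref{lem:comp}).
\end{proof}

Let $u_\lb^\eta$ be the solution of \eqref{eq:f} for $f=0$, so that $u_\lb^\eta\to u_\lb$ as $\eta\to0$. If $\om$ solves \eqref{HJ0}, then $\om-\|\om\|$ is a subsolution and $\om+\|\om\|$ is a supersolution of \eqref{HJ}. We may therefore fix $K$ such that
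\begin{equation}\label{eq:K}
\|Du_\lb^\eta\|\leq K,\qquad\osc u_\lb^\eta\leq K,\qquad\|u_\lb\|<K\qquad\text{for all }\lb,\eta\in(0,1].
\end{equation}
In particular $\|u_\lb^\eta\|\leq K$ when $\eta$ is small enough, depending on $\lb$. Moreover,
\begin{equation}\label{eq:joint}
\lb\|u_\lb^\eta\|\to0\qquad\text{as }(\lb,\eta)\to(0,0).
\end{equation}
Indeed, fix $\tau\in(0,1]$. The two equations and (H3) give $\lb u_\lb^\eta\leq\tau u_\tau^\eta$ at a maximum point of $u_\lb^\eta-u_\tau^\eta$, and the reverse inequality at a minimum point. Hence $\lb\|u_\lb^\eta\|\leq\tau\|u_\tau^\eta\|+K\lb$. The upper limit in \eqref{eq:joint} is thus at most $K\tau$, and $\tau$ is arbitrary.

We also recall why $\partial_uL$ exists. By (H1)--(H3), the maximum defining $L(x,v,r)$ is attained at a unique point $p_r$, which is continuous in $(x,v,r)$. The difference $L(x,v,s)-L(x,v,r)$ lies between $H(x,p_r,r)-H(x,p_r,s)$ and $H(x,p_s,r)-H(x,p_s,s)$. Hence
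\begin{equation}\label{eq:Lu}
\partial_uL(x,v,r)=-\partial_uH(x,p_r,r),
\end{equation}
and this function is continuous.

\begin{defn}
A probability measure $\mu$ on $T\T^n$ is a \emph{stochastic Mather measure} if $\int L(x,v,0)\,d\mu=0$ and $\int(v\cdot D\varphi-\alpha\Delta\varphi)\,d\mu=0$ for all $\varphi\in C^2(\T^n)$.
\end{defn}

\subsection{The linearized operator and its adjoint}
Given $\lb,\eta\in(0,1]$, write $u=u_\lb^\eta$ and
\[
a(x)=\partial_uH(x,Du,0),\qquad b(x)=\partial_pH(x,Du,0),\qquad\cA\varphi=b\cdot D\varphi-\alpha_\eta\Delta\varphi .
\]
By convexity, the maximum defining $L(x,b,0)$ is attained at $p=Du$. So \eqref{eq:Lu} and the equation for $u$ give
\begin{equation}\label{eq:Au}
\partial_uL(x,b,0)=-a,\qquad \cA u=L(x,b,0)-\big[H(x,Du,\lb u)-H(x,Du,0)\big].
\end{equation}

The adjoint equation with pole $x_0\in\T^n$ is $\lb a\theta-\operatorname{div}(b\theta)=\Delta(\alpha_\eta\theta)+\lb\delta_{x_0}$. We view $\theta$ as a measure, so that the equation reads
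\begin{equation}\label{eq:adj}
\int_{\T^n}(\cA\varphi+\lb a\varphi)\,d\theta=\lb\varphi(x_0)\qquad\text{for all }\varphi\in C^2(\T^n).
\end{equation}
Its unique solution is the nonnegative measure that represents the positive functional $g\mapsto\lb\big((\cA+\lb a)^{-1}g\big)(x_0)$; see (F1) in Appendix \ref{a1}. Taking $\varphi=1$ shows that $a\theta$ is a probability measure. Consequently
\begin{equation}\label{eq:mass}
\bar\theta:=\theta(\T^n)\in\Big[\frac1{\rho^*},\frac1{\rho_*}\Big],\qquad\Big|\int_{\T^n}\cA\varphi\,d\theta\Big|\leq\lb\osc\varphi .
\end{equation}

\begin{defn}\label{def:M'}
Let $\mu_\lb^\eta$ be the image of $\theta/\bar\theta$ under the map $x\mapsto(x,b(x))$. The set $\cM'$ consists of the weak* limits of sequences $\mu_{\lb_j}^{\eta_j}$ with $(\lb_j,\eta_j)\to(0,0)$ and arbitrary poles.
\end{defn}

These are the measures of \cite{Zh}, since $p\mapsto\partial_pH(x,p,0)$ inverts the Legendre transformation. By \eqref{eq:K} they are all supported in one compact set.

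\begin{prop}
Every $\mu\in\cM'$ is a stochastic Mather measure.
\end{prop}

\begin{proof}
By \eqref{eq:K}, \eqref{eq:Au} and \eqref{eq:mass},
\begin{gather*}
\Big|\int L(x,v,0)\,d\mu_\lb^\eta\Big|\leq\rho^*\lb\big(K+\|u_\lb^\eta\|\big),\\
\Big|\int(v\cdot D\varphi-\alpha\Delta\varphi)\,d\mu_\lb^\eta\Big|\leq\rho^*\lb\osc\varphi+\eta^2\|\Delta\varphi\|.
\end{gather*}
Both bounds tend to $0$, the first one by \eqref{eq:joint}.
\end{proof}

\section{Asymptotics of the viscosity solution of \texorpdfstring{\eqref{HJ}}{(HJ)}}\label{s3}

Let $\sigma(s)$ be the supremum of the two quantities
\[
|\partial_uH(x,p,r)-\partial_uH(x,p,0)|,\qquad|\partial_uL(x,v,r)-\partial_uL(x,v,0)|
\]
over $x\in\T^n$, $|p|\leq K$, $v=\partial_pH(x,p,0)$ and $|r|\leq s$. Then $\sigma$ is nondecreasing, $\sigma\leq\rho^*$, and $\sigma(s)\to0$ as $s\to0$ by uniform continuity. Put $E(s)=s\sigma(s)$. As before, $a$, $b$, $\cA$ and $\theta$ are attached to $u=u_\lb^\eta$.

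\begin{lem}\label{lem:key}
If $\varphi\in C^2(\T^n)$ and $r\in C(\T^n)$ satisfy $H(x,D\varphi,r(x))=\alpha_\eta\Delta\varphi$, then
\begin{equation}\label{eq:key}
\cA(\varphi-u)+a\,(r-\lb u)\leq E(\|r\|)+E(\lb\|u\|)\qquad\text{on }\T^n.
\end{equation}
\end{lem}

\begin{proof}
The definition of $L$, the mean value theorem and \eqref{eq:Au} give
\begin{align*}
\cA\varphi&=b\cdot D\varphi-H(x,D\varphi,r)\leq L(x,b,r)\leq L(x,b,0)-ar+E(\|r\|),\\
\cA u&\geq L(x,b,0)-\lb au-E(\lb\|u\|).
\end{align*}
Subtract the second line from the first.
\end{proof}

\begin{prop}[three discount factors]\label{prop:three}
If $0<\lb_1<\lb<\lb_2\leq1$, then
\[
u_\lb\geq u_{\lb_2}-2\|u_{\lb_2}-u_{\lb_1}\|-\frac{2K}{\rho_*}\sigma(K\lb_2)\qquad\text{on }\T^n.
\]
\end{prop}

\begin{proof}
Take $\eta$ so small that $u=u_\lb^\eta$ and $w_i=u_{\lb_i}^\eta$, $i=1,2$, are bounded by $K$. Write $\lb=(1-t)\lb_1+t\lb_2$, and set $s=t\lb_2/\lb$ and $\psi=(1-t)w_1+tw_2-u$. Then $s,t\in(0,1)$ and
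\[
(1-t)\lb_1w_1+t\lb_2w_2-\lb u=\lb\big[\psi+(s-t)(w_2-w_1)\big].
\]
Apply \eqref{eq:key} to $(\varphi,r)=(w_i,\lb_iw_i)$, and add the two inequalities with weights $1-t$ and $t$. This gives
\[
\cA\psi+\lb a\big[\psi+(s-t)(w_2-w_1)\big]\leq2\lb K\sigma(K\lb_2).
\]
At a maximum point of $\psi$ we have $\cA\psi\geq0$. Therefore
\[
\max\psi\leq\|w_2-w_1\|+\frac{2K}{\rho_*}\sigma(K\lb_2).
\]
Since $w_2-u=\psi+(1-t)(w_2-w_1)$, the claim follows as $\eta\to0$.
\end{proof}

Proposition \ref{prop:three} is enough for the convergence. The next two lemmas identify the limit.

\begin{lem}[upper estimate]\label{lem:up}
For all $\tau\in(0,1]$ and $\mu\in\cM'$,
\[
\int_{T\T^n}\partial_uL(x,v,0)\,u_\tau(x)\,d\mu\geq-K\sigma(K\tau).
\]
\end{lem}

\begin{proof}
Let $\mu_\lb^\eta\to\mu$ along a sequence $(\lb,\eta)\to(0,0)$. Eventually $\|u_\tau^\eta\|\leq K$. Apply \eqref{eq:key} to $(\varphi,r)=(u_\tau^\eta,\tau u_\tau^\eta)$ and integrate against $\theta/\bar\theta$. By \eqref{eq:Au}, \eqref{eq:mass} and \eqref{eq:K},
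\[
-\tau\int\partial_uL(x,v,0)\,u_\tau^\eta\,d\mu_\lb^\eta\leq E(K\tau)+E(\lb\|u\|)+\rho^*\lb\big(2K+\|u\|\big).
\]
Pass to the limit using \eqref{eq:joint} and the uniform convergence $u_\tau^\eta\to u_\tau$, and divide by $\tau$.
\end{proof}

\begin{lem}[lower estimate]\label{lem:low}
Let $\om$ solve \eqref{HJ0} and let $\lb\in(0,1]$. For all sufficiently small $\eta$ and every pole $x_0$,
\[
u_\lb^\eta(x_0)\geq\om(x_0)+\bar\theta\int_{T\T^n}\partial_uL(x,v,0)\,\om(x)\,d\mu_\lb^\eta-C\big(\lb+\sigma(K\lb)\big),
\]
where $C$ depends only on $K$, $\rho_*$ and $\rho^*$.
\end{lem}

\begin{proof}
Choose $f\in C^2(\T^n)$ with $\|f-\om\|\leq\lb^2$. Let $\varphi$ be the solution of
\[
H(x,D\varphi,\varphi-f)=\alpha_\eta\Delta\varphi
\]
given by Proposition \ref{prop:bern}, and put $r=\varphi-f$. For $\eta=0$, (H3) shows that $\om-\lb^2$ is a subsolution and $\om+\lb^2$ is a supersolution of this equation. Hence, for small $\eta>0$, we have $\|\varphi-\om\|\leq2\lb^2$ and $\|r\|\leq3\lb^2$, as well as $\|u\|\leq K$. Adding $\lb a\varphi-ar$ to both sides of \eqref{eq:key}, we obtain
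\[
(\cA+\lb a)(\varphi-u)\leq\lb a\om+8\rho^*\lb^2+E(K\lb).
\]
Integrate against $\theta$, use \eqref{eq:adj} and divide by $\lb$:
\[
\varphi(x_0)-u(x_0)\leq\int_{\T^n}a\om\,d\theta+\frac{8\rho^*\lb+K\sigma(K\lb)}{\rho_*}.
\]
The claim follows, since $\varphi(x_0)\geq\om(x_0)-2\lb^2$ and $a=-\partial_uL(x,b,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Step 1: convergence.} By \eqref{eq:K}, the family $\{u_\lb\}$ is bounded and equi-Lipschitz. Let $w$ and $w'$ be accumulation points as $\lb\to0_+$. In Proposition \ref{prop:three}, first let $\lb_1\to0$ along a sequence defining $w$. Then let $\lb\to0$ along a sequence defining $w'$. We get
\[
w'\geq u_{\lb_2}-2\|u_{\lb_2}-w\|-\frac{2K}{\rho_*}\sigma(K\lb_2).
\]
Letting $\lb_2\to0$ along the first sequence gives $w'\geq w$, and by symmetry $w'=w$. So $u_\lb$ converges uniformly to a function $u_0$, which solves \eqref{HJ0} by stability.

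\emph{Step 2: $u_0\in\cS'$.} Let $\tau\to0$ in Lemma \ref{lem:up}.

\emph{Step 3: $\om\leq u_0$ for every $\om\in\cS'$.} Fix $x_0$ and a sequence $\lb_j\to0$. Choose $\eta_j\leq\lb_j$ so small that Lemma \ref{lem:low} applies and $\|u_{\lb_j}^{\eta_j}-u_{\lb_j}\|\leq\lb_j$. Along a subsequence, the measures $\mu_{\lb_j}^{\eta_j}$ with pole $x_0$ converge to some $\mu\in\cM'$, and the masses $\bar\theta$ converge to some $c>0$. Then
\[
u_0(x_0)\geq\om(x_0)+c\int_{T\T^n}\partial_uL(x,v,0)\,\om\,d\mu\geq\om(x_0).
\]
Thus $u_0$ is the largest element of $\cS'$.
\end{proof}

\begin{rmk}\leavevmode
\begin{itemize}
\item[(1)] Step 1 does not use the adjoint equation or any measure. Conversely, Steps 2 and 3 apply to any accumulation point of $\{u_\lb\}$, so by themselves they also prove the whole theorem.
\item[(2)] One may instead define $\cM'$ by iterated limits, first $\eta\to0$ and then $\lb\to0$, with the pole fixed along each sequence, as in \cite{MT}. The theorem is unchanged. Such limits belong to our $\cM'$ by a diagonal argument, so Step 2 covers them. In Step 3 one can let $\eta\to0$ first, because Lemma \ref{lem:low} holds for all small $\eta$.
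\end{itemize}
\end{rmk}

\appendix

\section{Comparison and solvability}\label{a1}

Fix $\gamma\in(0,1)$. We use the stability of viscosity solutions under locally uniform convergence of solutions and equations \cite[Section 6]{CIL}, and the following standard facts.
\begin{itemize}
\item[(F1)] (Linear theory, \cite[Chapters 3, 4 and 6]{GT}.) If $c,b,d$ are of class $C^{0,\gamma}$ on $\T^n$ and $c,d>0$, then $\varphi\mapsto c\varphi+b\cdot D\varphi-d\Delta\varphi$ is an isomorphism from $C^{2,\gamma}$ onto $C^{0,\gamma}$, and its inverse preserves nonnegativity. A bound for $\|\varphi\|+\|\Delta\varphi\|$ gives a bound for $\varphi$ in $C^{1,\gamma}$. A bound for $\|\varphi\|+\|\Delta\varphi\|_{C^{k,\gamma}}$ gives one in $C^{k+2,\gamma}$.
\item[(F2)] (Crandall--Ishii lemma, \cite[Theorem 3.2]{CIL}.) Let $u,w$ be continuous, let $(x,y)$ maximize $u(x)-w(y)-|x-y|^2/(2\eps)$, and put $p=(x-y)/\eps$. Then there are symmetric matrices $X,Y$ with $(p,X)\in\overline J^{2,+}u(x)$, $(p,Y)\in\overline J^{2,-}w(y)$, and $X\xi\cdot\xi-Y\zeta\cdot\zeta\leq3|\xi-\zeta|^2/\eps$ for all $\xi,\zeta\in\R^n$.
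\end{itemize}

\begin{lem}\label{lem:comp}
Let $\eta\in[0,1]$, and let $u$ be a subsolution and $w$ a supersolution of \eqref{eq:f}. If one of them is Lipschitz, then $u\leq w$.
\end{lem}

\begin{proof}
Suppose that $\delta=\max(u-w)>0$. Regard $u,w$ as periodic functions on $\R^n$, and take $x,y,p,X,Y$ as in (F2). Then $u(x)-w(y)\geq\delta$. Comparing $(x,y)$ with $(y,y)$ or $(x,x)$ shows that $|p|$ is at most twice the Lipschitz constant, so $|x-y|=O(\eps)$.

Since $\alpha_\eta\geq0$, Taylor's formula gives $|D\alpha_\eta|^2\leq2\|D^2\alpha\|\alpha_\eta$, so $\sqrt{\alpha_\eta}$ is Lipschitz. In (F2) take $\xi=\sqrt{\alpha_\eta(x)}\,e_i$ and $\zeta=\sqrt{\alpha_\eta(y)}\,e_i$, and sum over $i$. We get
\[
H(x,p,\lb u(x)-f(x))-H(y,p,\lb w(y)-f(y))\leq\alpha_\eta(x)\tr X-\alpha_\eta(y)\tr Y\leq O(\eps).
\]
By (H3) and the local Lipschitz continuity of $H$, the left side is at least $\rho_*\lb\delta-O(\eps)$. This is impossible for small $\eps$.
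\end{proof}

\begin{lem}\label{lem:exist}
For $\eta>0$, equation \eqref{eq:f} has a $C^3$ solution.
\end{lem}

\begin{proof}
By (H3) and the implicit function theorem, there is $f_0\in C^2(\T^n)$ with $H(x,0,-f_0(x))=0$. Let $I$ be the set of $t\in[0,1]$ for which \eqref{eq:f}, with $f_t=(1-t)f_0+tf$ in place of $f$, has a $C^{2,\gamma}$ solution. Then $0\in I$, with the solution $u=0$.

The linearized operator $\varphi\mapsto\lb\,\partial_uH\,\varphi+\partial_pH\cdot D\varphi-\alpha_\eta\Delta\varphi$ is invertible by (F1), so $I$ is open. Applying (F1) to $\Delta u=H(x,Du,\lb u-f_t)/\alpha_\eta$ shows that $C^{2,\gamma}$ solutions belong to $C^{3,\gamma}$. They therefore satisfy the a priori bound \eqref{eq:apriori}, uniformly in $t$. By (F1) again they are bounded successively in $C^{1,\gamma}$, $C^{2,\gamma}$ and $C^{3,\gamma}$. Hence $I$ is closed, and $1\in I$.
\end{proof}

\end{document}
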